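\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lema}[Teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Que}[Teo]{Question}
\newtheorem{Obs}[Teo]{Remark}

\newcommand{\VR}{\mathcal{O}}
\newcommand{\MI}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Essentially finite generation of valuation rings]{An elementary proof of the criterion for essentially finite generation of valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite extension of valued fields, the larger valuation ring is essentially finitely generated over the smaller one exactly when there is no defect and the initial index equals the ramification index. Necessity is due to Knaf. Sufficiency was proved by Cutkosky and Novacoski in dimension two and for Abhyankar valuations, under separability hypotheses, and by Datta in general. We give a short proof of the whole criterion from textbook valuation theory. The main step moves a single linear relation from the henselization to the ground field, by multiplying it by a suitable unit and comparing coefficients. This also yields explicit generators.
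\end{abstract}

\maketitle

\section{Introduction}

Let $L|K$ be a finite field extension, not necessarily separable. Let $\omega$ be a valuation of $L$, of any rank, and let $\nu=\omega|_K$. We write $\VR_\nu\subseteq\VR_\omega$ for the valuation rings, $\MI_\nu\subseteq\MI_\omega$ for their maximal ideals, $\Gamma_\nu\subseteq\Gamma_\omega$ for the value groups and $K\nu\subseteq L\omega$ for the residue fields. For a subring $A$ of $\VR_\omega$ we put $A_\omega=A_{A\cap\MI_\omega}$.

\begin{Que}\label{que}
Which extensions have the property that $\VR_\omega$ is \textbf{essentially finitely generated} over $\VR_\nu$, that is, a localization of a finitely generated $\VR_\nu$-subalgebra?
\end{Que}

The question comes up when one tries to lift local uniformization from $K$ to $L$ (see \cite{CN}). Its answer involves four invariants. Besides $e=(\Gamma_\omega:\Gamma_\nu)$ and $f=[L\omega:K\nu]$, we need the \textbf{defect} $d=[L^h:K^h]/(ef)$, where $K^h\subseteq L^h$ are the henselizations. Call $\gamma\in\Gamma_\omega$ an \textbf{initial value} if $\gamma\geq0$ and $\gamma$ is smaller than every positive element of $\Gamma_\nu$. The \textbf{initial index} $\epsilon$ is the number of initial values.

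By weak approximation, we can fix an element $t\in L$ such that
\begin{equation}\label{eqt}
\omega(t)=0\quad\text{and}\quad\omega'(t)>0\ \text{ for every extension $\omega'\neq\omega$ of $\nu$ to $L$.}
\end{equation}
We prove the following theorem.

\begin{Teo}\label{main}
The ring $\VR_\omega$ is essentially finitely generated over $\VR_\nu$ if and only if $d=1$ and $\epsilon=e$.

Suppose that these conditions hold. Take $\pi_1,\ldots,\pi_e\in\VR_\omega$ whose values are the initial values, and $u_1,\ldots,u_f\in\VR_\omega$ whose residues form a basis of $L\omega|K\nu$. Then
\begin{equation}\label{eqgen}
\VR_\omega=\sum_{i,j}\VR_\nu[t]_\omega\,\pi_iu_j=\VR_\nu[t,\pi_1,\ldots,\pi_e,u_1,\ldots,u_f]_\omega.
\end{equation}
\end{Teo}

The criterion itself is known. Knaf proved that the conditions are necessary \cite[Theorem 4.1]{CN} and conjectured that they are sufficient. The main theorems of Cutkosky and Novacoski \cite[Theorems 1.4 and 1.5]{CN} establish sufficiency in two cases:
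\begin{description}
\item[(i)] $L|K$ is separable and $\nu$ dominates an excellent two-dimensional local domain with quotient field $K$;
\item[(ii)] $\nu$ is an Abhyankar valuation of an algebraic function field $K|k$ and $L\omega$ is separable over $k$.
\end{description}
Their proofs rest on monomial forms for extensions of regular local rings and on local uniformization. Both results are special cases of Theorem \ref{main}. Afterwards, Cutkosky treated function fields of characteristic zero \cite{C1} and removed the separability hypothesis in (ii) \cite{C2}. Datta proved the conjecture in general \cite[Theorem 1.2]{Dat}, and Novacoski gave another proof for pure extensions, by means of key polynomials \cite{Nov}.

Datta's is the only earlier proof of the general case that we know of. It starts from the classical finiteness theorem for a valuation with a unique extension, applied to $L^h|K^h$. To return to $L|K$, it decomposes $D\otimes_{\VR_\nu}\VR_\nu^h$, where $D$ is the integral closure of $\VR_\nu$ in $L$, as a product of henselizations. This uses ascent and descent of normality. The factors are then approximated by henselian local rings that come from finite subalgebras of $D$.

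We keep Datta's plan of working over $K^h$ first, but we descend one equation at a time. Given $x\in\VR_\omega$, we expand it in the basis $\pi_iu_j$ of $L^h|K^h$. We then multiply this equation by a unit which makes it true for \emph{all} $K$-embeddings of $L$ in $\overline K$. The new equation splits into equations over $\VR_\nu$, and one of those expresses $x$ as in (\ref{eqgen}). This is Proposition \ref{descent}, and it replaces the entire study of $D\otimes_{\VR_\nu}\VR_\nu^h$. We do not need the finiteness theorem, flat base change or permanence of normality, and we do not distinguish cases by rank, characteristic or separability.

The choice of $t$ and the use of the conjugation theorem in Proposition \ref{descent} are borrowed from Kuhlmann and Novacoski \cite[Section 3]{KN}. Following van den Dries, they prove that $\VR_\omega=\VR_\nu[\eta]_\omega$ for some $\eta$ when $L$ lies in the absolute inertia field of $K$. Their argument needs the derivative of the minimal polynomial of $\eta$ to be a unit at $\eta$. Comparing coefficients requires no such condition, so it also handles ramification and inseparability.

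Section \ref{prelim} lists the facts that we quote, and Section \ref{initial} contains the computations with values. Necessity is proved in Section \ref{necessity} and sufficiency in Section \ref{sufficiency}.

\section{Preliminaries}\label{prelim}

Fix an algebraic closure $\overline K$ of $K$ containing $L$ and an extension $v$ of $\omega$ to $\overline K$, and set $G=\Aut(\overline K|K)$. Extensions of $\nu$ to subfields of $\overline K$ take their values in the divisible hull of $\Gamma_\nu$, so two of them with the same valuation ring are equal. Henselizations are taken inside $(\overline K,v)$. We denote by $\VR_\nu^h$ the valuation ring of $K^h$ and by $\MI_\nu^h$ its maximal ideal, and we set $n=[L^h:K^h]$.

We use the following standard facts.
\begin{description}
\item[(F1)] (Weak approximation, \cite[Section 3.2]{EP}.) There are finitely many extensions $\omega_i$ of $\nu$ to $L$. Given $a_i\in\VR_{\omega_i}$, there is $a\in L$ with $\omega_i(a-a_i)>0$ for all $i$.
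\item[(F2)] (Conjugation, \cite[Section 3.2]{EP}.) If $v'$ is any extension of $\omega$ to $\overline K$, then $v'\circ\tau=v$ for some $\tau\in\Aut(\overline K|L)$.
\item[(F3)] (Henselization, \cite[Section 17]{End}, \cite[Section 5.2]{EP}.) The field $K^h$ is separable over $K$, and $\sigma\in G$ fixes it pointwise if and only if $v\circ\sigma=v$. It has value group $\Gamma_\nu$ and residue field $K\nu$, and $L^h=LK^h$.
\item[(F4)] (\cite[Chapter VI, \S3.6, Lemma 1]{Bou}.) A finitely generated torsion-free module over a valuation ring is free.
\end{description}

To obtain (\ref{eqt}), apply (F1) with $a_i=1$ for $\omega_i=\omega$ and $a_i=0$ otherwise. By (F3), elements of $\overline K$ that are conjugate over $K^h$ have the same value. In particular, if $v(z)\geq0$, then the minimal polynomial of $z$ over $K^h$ lies in $\VR_\nu^h[X]$, so $z$ is integral over $\VR_\nu^h$.

\section{The initial index}\label{initial}

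The two lemmas of this section are classical (compare \cite[Section 18]{End}). We include their proofs.

Distinct initial values lie in distinct cosets of $\Gamma_\nu$, because their positive difference is again an initial value. Hence $\epsilon\leq e$. Choose $\pi_1,\ldots,\pi_e\in L^\times$ whose values represent the cosets of $\Gamma_\nu$ in $\Gamma_\omega$, in such a way that
\[
0=\omega(\pi_1)<\cdots<\omega(\pi_\epsilon)
\]
are the initial values. Choose $u_1,\ldots,u_f\in\VR_\omega$ lifting a basis of $L\omega|K\nu$.

\begin{Lema}\label{basis}
We have $ef\leq n$. If $d=1$ and $\epsilon=e$, then every $x\in L^h$ with $v(x)\geq0$ belongs to $\sum_{i,j}\VR_\nu^h\,\pi_iu_j$.
\end{Lema}

\begin{proof}
Take $c_{ij}\in K^h$. For each $i$ we have $v(\sum_jc_{ij}u_j)=\min_jv(c_{ij})$: if the coefficients are not all zero, divide by one of least value and take residues, recalling that $K^h$ has residue field $K\nu$. Since $K^h$ has value group $\Gamma_\nu$, the nonzero elements among the $\pi_i\sum_jc_{ij}u_j$ have distinct values. Therefore
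\begin{equation}\label{eqmin}
v\Big(\sum_{i,j}c_{ij}\pi_iu_j\Big)=\min_{i,j}\{v(c_{ij})+\omega(\pi_i)\}.
\end{equation}
Thus the $\pi_iu_j$ are linearly independent over $K^h$, and $ef\leq n$.

If $d=1$, they form a basis of $L^h|K^h$, so we can write $x=\sum c_{ij}\pi_iu_j$. By (\ref{eqmin}), each nonzero $c_{ij}$ satisfies $-v(c_{ij})\leq\omega(\pi_i)$. If $\epsilon=e$, then $\omega(\pi_i)$ is an initial value, so the element $-v(c_{ij})$ of $\Gamma_\nu$ is not positive. Hence $c_{ij}\in\VR_\nu^h$.
\end{proof}

\begin{Lema}\label{fibre}
We have $\dim_{K\nu}\VR_\omega/\MI_\nu\VR_\omega=\epsilon f$.
\end{Lema}

\begin{proof}
The initial values are the $\epsilon$ smallest nonnegative elements of $\Gamma_\omega$, and a nonzero element of $\VR_\omega$ lies in $\MI_\nu\VR_\omega$ exactly when its value is not initial. So in the chain
\[
\VR_\omega=\pi_1\VR_\omega\supset\cdots\supset\pi_\epsilon\VR_\omega\supset\MI_\nu\VR_\omega
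\]
the term after $\pi_i\VR_\omega$ is $\pi_i\MI_\omega$. Each of the $\epsilon$ successive quotients is therefore isomorphic to $L\omega$.
\end{proof}

\section{Proof of necessity}\label{necessity}

The following is a shortened form of Knaf's argument \cite[Section 4]{CN}. A dimension count makes it unnecessary to identify the ring $B$ below with the henselization of $\VR_\omega$.

\begin{Prop}[Knaf]\label{nec}
If $\VR_\omega$ is essentially finitely generated over $\VR_\nu$, then $d=1$ and $\epsilon=e$.
\end{Prop}

\begin{proof}
Write $\VR_\omega=S^{-1}A$ with $A=\VR_\nu[x_1,\ldots,x_r]\subseteq\VR_\omega$, and set
\[
B=\VR_\nu^h[x_1,\ldots,x_r]\subseteq L^h.
\]
The elements of $\VR_\omega$ are integral over $\VR_\nu^h$, so $B$ is a finite $\VR_\nu^h$-module. For $s\in S$, multiplying an integral equation for $1/s$ by a suitable power of $s$ gives $1/s\in\VR_\nu^h[s]\subseteq B$. Hence $\VR_\omega\subseteq B$. It follows that $B$ spans $L^h=LK^h$ over $K^h$, so by (F4) it is free of rank $n$ over $\VR_\nu^h$.

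Since $\VR_\nu^h=\VR_\nu+\MI_\nu^h$, we have $B=A+\MI_\nu^hB$. Thus the $K\nu$-linear map $\VR_\omega/\MI_\nu\VR_\omega\to B/\MI_\nu^hB$ is onto. Lemmas \ref{fibre} and \ref{basis} now give
\[
n\leq\epsilon f\leq ef\leq n,
\]
so $\epsilon=e$ and $d=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sufficiency}

The next proposition makes no assumption on $d$ or $\epsilon$.

\begin{Prop}\label{descent}
Let $x,b_1,\ldots,b_m\in L$ satisfy $x=\sum_ic_ib_i$ with $c_i\in\VR_\nu^h$. Then there are $q,p_1,\ldots,p_m\in\VR_\nu[X]$ such that
\[
q(t)\,x=\sum_ip_i(t)\,b_i\qquad\text{and}\qquad\omega(q(t))=0.
\]
\end{Prop}

\begin{proof}
Consider the conjugates of $t$ over $K$ that have positive value under $v$. Let $g$ be the product of their minimal polynomials over $K^h$, with $g=1$ if there are no such conjugates. Then $g$ is monic and all its roots have positive value. Since $v(t)=0$, we obtain
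\[
g\in\VR_\nu^h[X]\qquad\text{and}\qquad v(g(t))=0.
\]
We claim that
\begin{equation}\label{eqall}
g(\sigma t)\Big(\sigma x-\sum_ic_i\,\sigma b_i\Big)=0\qquad\text{for every }\sigma\in G.
\end{equation}
If $v\circ\sigma$ differs from $\omega$ on $L$, then $v(\sigma t)>0$ by (\ref{eqt}), and the first factor vanishes. Otherwise, (F2) gives $\tau\in\Aut(\overline K|L)$ with $v\circ\sigma\tau=v$. The automorphism $\sigma\tau$ agrees with $\sigma$ on $L$ and, by (F3), fixes the $c_i$. Applying it to $x=\sum_ic_ib_i$ shows that the second factor vanishes. This proves (\ref{eqall}).

The coefficients of $g,c_1g,\ldots,c_mg$ generate a finite $\VR_\nu$-submodule of $\VR_\nu^h$. By (F4) it has a basis $\beta_1,\ldots,\beta_r$. Write
\[
g=\sum_k\beta_kq_k\quad\text{and}\quad c_ig=\sum_k\beta_kp_{ik},\qquad\text{with }q_k,p_{ik}\in\VR_\nu[X],
\]
and put
\[
y_k=q_k(t)\,x-\sum_ip_{ik}(t)\,b_i\in L.
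\]
Then (\ref{eqall}) reads $\sum_k\beta_k\,\sigma(y_k)=0$. Applying $\sigma^{-1}$, and writing $\rho=\sigma^{-1}$, we get
\[
\sum_k\rho(\beta_k)\,y_k=0\qquad\text{for every }\rho\in G.
\]
The $\beta_k$ are linearly independent over $K$ and lie in $K^h$, so they are part of a basis of a finite separable extension of $K$. Such a basis has nonzero discriminant, so the matrix $(\rho(\beta_k))_{\rho,k}$ has rank $r$. Hence $y_k=0$ for every $k$.

Finally, $g(t)=\sum_k\beta_kq_k(t)$ has value $0$, while all the $\beta_k$ and $q_k(t)$ have nonnegative value. So $\omega(q_k(t))=0$ for some $k$. For this $k$, take $q=q_k$ and $p_i=p_{ik}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Proposition \ref{nec}. Assume that $d=1$ and $\epsilon=e$, and take $x\in\VR_\omega$. By Lemma \ref{basis}, $x$ is an $\VR_\nu^h$-linear combination of the elements $\pi_iu_j$ of $L$. By Proposition \ref{descent}, it is an $\VR_\nu[t]_\omega$-linear combination of them. Therefore
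\[
\VR_\omega\subseteq\sum_{i,j}\VR_\nu[t]_\omega\,\pi_iu_j\subseteq\VR_\nu[t,\pi_1,\ldots,\pi_e,u_1,\ldots,u_f]_\omega\subseteq\VR_\omega.
\]
This proves (\ref{eqgen}), and in particular $\VR_\omega$ is essentially finitely generated over $\VR_\nu$.
\end{proof}

\begin{Obs}
Datta shows that the conditions of Theorem \ref{main} even make $\VR_\omega$ essentially of finite presentation over $\VR_\nu$. This can also be read off from (\ref{eqgen}). The integral closure $D$ of $\VR_\nu$ in $L$ contains $t$ by (\ref{eqt}). Since $\VR_\omega$ is the localization of $D$ at a maximal ideal, the $\pi_i$ and $u_j$ can be chosen in $D$ too. The algebra they generate together with $t$ is then a finite free $\VR_\nu$-module by (F4), and the multiplication table of a basis yields a finite presentation.
\end{Obs}

\end{document}
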